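# Cyclotomic twists of almost all Hilbert modular forms of weight two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohrlich proved that a weight two newform over $\mathbb Q$ has non-zero central value after twisting by all but finitely many Dirichlet characters of $p$-power conductor. Over a totally real field of degree $d\ge2$ the analogous statement is open, and the cyclotomic $p$-adic $L$-function is not known to be non-zero. We prove both statements for 100% of the Hilbert newforms of parallel weight two, with $O(N(\mathfrak n)^{1-1/d+\varepsilon})$ possible exceptions of level $\mathfrak n$. The result on $p$-adic $L$-functions holds for every $p$. Rohrlich's statement is obtained for forms that are ordinary at the primes above $p$ of local degree greater than one, so no ordinarity is needed when $p$ splits completely.

**MSC:** 11F41, 11F67, 11R23.

## 1. Introduction and results

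Fix a totally real field $F$ of degree $d\ge2$, with integers $\mathcal O$ and adeles $\mathbb A$, and fix a prime number $p$. Throughout, $\mathfrak n$ is an ideal of $\mathcal O$ that is not divisible by the square of any prime above $p$, and $Q=N\mathfrak n$. Let $\Pi(\mathfrak n)$ be the set of cuspidal representations of $\mathrm{PGL}_2(\mathbb A)$ of conductor $\mathfrak n$ whose archimedean components are discrete series of weight two. The dimension formula and newform theory give $|\Pi(\mathfrak n)|=Q^{1+o(1)}$.

Write $L(s,\pi)=\sum\lambda_\pi(\mathfrak m)N\mathfrak m^{-s}$, with centre $s=1/2$. For a Dirichlet character $\chi$, let $\pi\otimes\chi$ be the twist of $\pi$ by $\chi\circ N$. We study the following property of $\pi$.

> **(R)** $L(1/2,\pi\otimes\chi)\neq0$ for all but finitely many Dirichlet characters $\chi$ of $p$-power conductor.

**Theorem 1.** *Suppose that $p$ splits completely in $F$, or more generally that every $\mathfrak p\mid p$ with $F_{\mathfrak p}\ne\mathbb Q_p$ divides $\mathfrak n$. Then*
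$$|\{\pi\in\Pi(\mathfrak n):\ \text{(R) fails for }\pi\}|\ll_{F,p,\varepsilon}Q^{1-1/d+\varepsilon}.$$

Put $q=p$ for odd $p$ and $q=4$ for $p=2$. Write $\mathbb Z_p^\times=\Delta\times\Gamma$, with $\Delta$ finite and $\Gamma=1+q\mathbb Z_p$. For a character $\omega$ of $\Delta$, let $\mathcal X(\omega,n)$ be the set of characters of $\mathbb Z_p^\times$ that restrict to $\omega$ on $\Delta$ and have order $p^n$ on $\Gamma$. Their conductor is $P=qp^n$. In this notation we always take $n\ge n_0$, where $n_0$ is large in terms of $F$ and $p$.

Given an isomorphism $\iota:\mathbb C\simeq\overline{\mathbb Q}_p$, we call $\pi$ *ordinary* at $\mathfrak p\mid p$ if the algebraic integer $a_{\mathfrak p}=N\mathfrak p^{1/2}\lambda_\pi(\mathfrak p)$ is a $p$-adic unit. This is automatic when $\mathfrak p\mid\mathfrak n$, since then $a_{\mathfrak p}=\pm1$.

**Theorem 2.** *Let $p$ be arbitrary. All but $O_{F,p,\varepsilon}(Q^{1-1/d+\varepsilon})$ of the $\pi\in\Pi(\mathfrak n)$ have the following two properties.*

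1. *For every $\omega$ there are $n\ge n_0$ and $\chi\in\mathcal X(\omega,n)$ with $L(1/2,\pi\otimes\chi)\ne0$. Hence a cyclotomic $p$-adic $L$-function of $\pi$ with the usual interpolation property is non-zero on every branch.*
2. *If, for some $\iota$, the form $\pi$ is ordinary at every $\mathfrak p\mid p$ with $F_{\mathfrak p}\neq\mathbb Q_p$, then $\pi$ satisfies* (R).

**Remark 1.** Over $\mathbb Q$, property (R) holds for every form [R1]. Over $F$, a Galois orbit of about $P$ characters gives $L$-functions of conductor about $P^{2d}$, and Rohrlich's first moment argument breaks down. His theorem over number fields [R2] does not confine the ramification to $p$. The results of Kwon–Sun and Xu [X] concern characters ramified at one prime of degree one, and $F$ has only finitely many of these. Van Order [VO] works with an auxiliary ring class character of a CM extension.

In weight greater than two, a non-central critical value shows that the $p$-adic $L$-function is non-zero. In weight two there is no such value, and non-vanishing enters as a hypothesis in Iwasawa theory; see [HO] and [LZ].

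**Remark 2.** Trotabas [T] showed by mollification that $L(1/2,\pi)\ne0$ for at least $1/4-o(1)$ of the forms of prime level. Wei, Yang and Zhao [WYZ] obtained positive proportions uniformly in the weight and level. At a good ordinary prime, these results give non-vanishing on the trivial branch for the forms they count. They say nothing about forms of root number $-1$. To my knowledge, no density one result was known.

**Remark 3.** We do not prove that the exceptional set is empty. For an arbitrary individual form, (R) remains open.

The proof has an analytic part and a $p$-adic part. Let $\mathbb E_\chi$ denote the average over $\mathcal X(\omega,n)$.

**Theorem 3.** *For $n\geq n_0$ and $P=qp^n$,*
$$\Big|\Big\{\pi\in\Pi(\mathfrak n):\ \big|\mathbb E_\chi L(1/2,\pi\otimes\chi)-1\big|>\tfrac12\Big\}\Big|\ll_{F,p,\varepsilon}(QP)^\varepsilon\Big(\frac QP+P^{d-1}\Big).$$

For a single character, the natural bound for the second moment is $(Q+P^d)^{1+\varepsilon}$; compare the relative trace formulas of [FW] and [Y]. Averaging over $\chi$ saves a factor $P$ in both terms. We prove this with Poincaré series and a count of matrices, in the spirit of [FKM].

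Theorem 3 is trivial when $P$ is very large compared with $Q$. The next result reduces (R) to finitely many conductors.

**Theorem 4.** *Let $\pi\in\Pi(\mathfrak n)$, and fix $\iota$ and $\omega$. Suppose that $\pi$ is non-ordinary at exactly $s$ primes above $p$, and that $F_{\mathfrak p}=\mathbb Q_p$ at each of them. Suppose that, for each of $2^s$ consecutive integers $n\ge n_0$, some $\chi\in\mathcal X(\omega,n)$ has $L(1/2,\pi\otimes\chi)\ne0$. Then $L(1/2,\pi\otimes\chi)\neq0$ for all $\chi\in\mathcal X(\omega,n)$ and all sufficiently large $n$.*

For $s=0$ this is the familiar consequence of the Weierstrass preparation theorem. In general we use Spieß's cohomological approach to integrality [Spi] and Sprung's logarithm matrices [Spr], which extend work of Perrin-Riou [PR] and Pollack [Po]. Tensor products of such matrices occur in [Le] and [D]. For $s\geq2$, a twisted value is a sum of $2^s$ terms that could cancel. We exclude this using the substitutions $z\mapsto z^c$ of the open unit disc, which play the role of the Galois action on a Wach module [BLZ].

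**Organization of the paper.** Section 2 fixes notation and estimates averages of Gauss sums. Section 3 proves a large sieve inequality, from which Section 4 derives Theorem 3. Sections 5 and 6 prove Theorem 4. Section 7 deduces Theorems 1 and 2 and gives two corollaries.

## 2. Notation and preliminaries

Implied constants may depend on $F$, $p$ and $\varepsilon$. We put $e(x)=e^{2\pi ix}$, $\mathbf a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}$ and $\mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$.

### 2.1. The field $F$

We embed $F$ in $\mathbb R^d$, with sup norm $\|\cdot\|$. The norm and trace are written $\mathrm{Nm}$ and $\mathrm{Tr}$, the different is $\mathfrak d$, and $U$ is the group of totally positive units. The letter $\mathfrak b$ runs over fixed integral representatives, prime to $p$, of the narrow class group.

We use two elementary estimates.

* **(A)** A fractional ideal $\mathfrak a$ has $O(T^d/N\mathfrak a)$ non-zero elements $x$ with $\|x\|\le T$. Indeed, distinct elements of $\mathfrak a$ are at distance at least $N\mathfrak a^{1/d}$.
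* **(B)** For $T\ge1$, a non-zero element of $\mathcal O$ has $O(T^\varepsilon)$ factorizations $xy$ in $\mathcal O$ with $\|x\|,\|y\|\le T$. This follows from the divisor bound and the unit theorem.

### 2.2. Hilbert modular forms

Let $\mathfrak l=(\mathfrak{bd})^{-1}$ be the lattice dual to $\mathfrak b$, and put
$$\Gamma_{\mathfrak b}=\Big\{\begin{pmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{pmatrix}\in\mathrm{SL}_2(F):\ \gamma_1,\gamma_4\in\mathcal O,\ \gamma_2\in\mathfrak l,\ \gamma_3\in\mathfrak{nl}^{-1}\Big\}\Big/\pm1 .$$
The new vector of $\pi$ corresponds to the tuple $\varphi_\pi=(\varphi_{\pi,\mathfrak b})_{\mathfrak b}$ of functions of $z=x+iy\in\mathbb H^d$ given by
$$\varphi_{\pi,\mathfrak b}(z)=\sum_{\alpha\in\mathfrak b,\ \alpha\gg0}\frac{\lambda_\pi(\alpha\mathfrak b^{-1})}{N(\alpha\mathfrak b^{-1})^{1/2}}\,\mathrm{Nm}(\alpha y)\,e(\mathrm{Tr}\,\alpha z).$$
For $\gamma\in\Gamma_{\mathfrak b}$ they satisfy $\varphi_{\pi,\mathfrak b}(\gamma z)=j(\gamma,z)\varphi_{\pi,\mathfrak b}(z)$, where $j$ is the weight two automorphy factor of absolute value one.

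With $d\mu=\mathrm{Nm}(y)^{-2}dx\,dy$, the $\varphi_\pi$ are pairwise orthogonal in $\bigoplus_{\mathfrak b}L^2(\Gamma_{\mathfrak b}\backslash\mathbb H^d,j)$. The Rankin–Selberg formula and the standard upper bound for $L(1,\mathrm{sym}^2\pi)$ give
$$\|\varphi_\pi\|^2\ll Q^{1+\varepsilon}.\tag{1}$$
See [BH, §2], and [T] for the explicit formula at prime level. We also use the bound $\lambda_\pi(\mathfrak m)\ll N\mathfrak m^{1/4}$, which follows from [KS].

### 2.3. Gauss sums

Let $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$, with Haar measure of mass one. Let $e_p$ be the character of $\mathbb Q_p/\mathbb Z_p$ that agrees with $e$ on $\mathbb Z[1/p]$. For $\chi\in\mathcal X(\omega,n)$ and $\xi\in F\otimes\mathbb Q_p$, put
$$\mathcal G(\chi,\xi)=\int_{\mathcal O_p^\times}\chi(\mathrm{Nm}\,x)\,e_p(\mathrm{Tr}\,\xi x)\,dx .$$

As $n\ge n_0$, the character $\chi\circ\mathrm{Nm}$ is ramified at every $\mathfrak p\mid p$. Its conductor $\mathfrak f$ is the same for all $\chi\in\mathcal X(\omega,n)$, because these characters have the same kernel. As usual, $\mathcal G(\chi,\xi)$ vanishes unless $\xi$ generates $(\mathfrak{fd})^{-1}\mathcal O_p$, and then it has absolute value $N\mathfrak f^{-1/2}$. For $u\in\mathcal O_p^\times$ we have $\mathcal G(\chi,u\xi)=\bar\chi(\mathrm{Nm}\,u)\mathcal G(\chi,\xi)$.

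**Lemma 1.** *We have $\mathfrak{fd}\mathcal O_p=P\mathcal O_p$. Put $\tau(\chi)=N\mathfrak f^{1/2}\mathcal G(\chi,1/P)$. For each integer $k\neq0$, uniformly in $r\in\mathbb Z_p^\times$,*
$$\mathbb E_\chi\,\tau(\chi)^k\chi(r)\ll_kP^{-1/2}.$$

*Proof.* Write $P=p^{h+l}$ with $h-l\in\{0,1\}$. There is a unit $c=c(\chi)$ modulo $p^l$ such that $\chi(1+p^ht)=e_p(ct/p^l)$ for $t\in\mathbb Z_p$.

In the integral, replace $x$ by $x(1+p^hv)$ with $v\in\mathcal O_p$. This multiplies the integrand by $e_p(\mathrm{Tr}(v(c+P\xi x))/p^l)$. Averaging over $v$ restricts the integral to those $x$ with
$$c+P\xi x\in p^l\mathfrak d^{-1}\mathcal O_p\subset p^{l'}\mathcal O_p ,$$
where $l'=l-O(1)$ and $1\le l'\le l$. Thus $\mathcal G(\chi,\xi)\ne0$ forces $P\xi$ to be a unit. This proves the first assertion.

Let $\Theta$ be the group of characters of $\mathbb Z_p^\times$ trivial on $\Delta(1+p^{l'}\mathbb Z_p)$. The set $\mathcal X(\omega,n)$ is a union of cosets of $\Theta$, and $c$ is constant on each coset. For $\xi=1/P$, only $x\equiv-c\pmod{p^{l'}}$ contribute. Hence $\tau(\chi\theta)=\theta(c)^d\tau(\chi)$ for $\theta\in\Theta$.

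The sum of $\tau(\chi)^k\chi(r)$ over a coset therefore vanishes unless $c^{dk}r\in\Delta(1+p^{l'}\mathbb Z_p)$. This leaves $O_k(1)$ values of $c$ modulo $p^l$. Each comes from at most $p^h\ll P^{1/2}$ characters, while $|\mathcal X(\omega,n)|\asymp P$. ∎

### 2.4. The twisted $L$-functions

For $\chi\in\mathcal X(\omega,n)$ we have $L(s,\pi\otimes\chi)=\sum\lambda_\pi(\mathfrak m)\chi(N\mathfrak m)N\mathfrak m^{-s}$. The gamma factor is $((2\pi)^{-s}\Gamma(s+\frac12))^d$, and the conductor is
$$C=N(\mathfrak n'\mathfrak f^2\mathfrak d^2)\asymp QP^{2d},$$
where $\mathfrak n'$ is the prime-to-$p$ part of $\mathfrak n$.

The root number is $\kappa_\pi\chi(r_0)\tau(\chi)^2$. Here $r_0$ is the prime-to-$p$ part of $N(\mathfrak{nd}^2)$, and $\kappa_\pi$ has absolute value one and does not depend on $\chi\in\mathcal X(\omega,n)$. This follows from the local theory [JL]. The archimedean factors are unchanged by the twist, and the unramified twists away from $p$ contribute $\chi(r_0)$. At $\mathfrak p\mid p$, the representation $\pi_{\mathfrak p}$ is a constituent of an unramified principal series with trivial central character. The root number of a ramified twist is then the square of that of the twisting character.

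The approximate functional equation [IK, Theorem 5.3] reads
$$L(\tfrac12,\pi\otimes\chi)=\sum_{\mathfrak m}\frac{\lambda_\pi(\mathfrak m)}{N\mathfrak m^{1/2}}\Big(\chi(N\mathfrak m)+\kappa_\pi\chi(r_0)\tau(\chi)^2\bar\chi(N\mathfrak m)\Big)V\Big(\frac{N\mathfrak m}{\sqrt C}\Big).\tag{2}$$
The function $V$ depends only on $d$. It satisfies $V(y)=1+O(y^{1/2})$ and $y^jV^{(j)}(y)\ll_{j,A}(1+y)^{-A}$.

## 3. A large sieve inequality for periodic coefficients

Fix $\mathfrak b$ and a compact set $\mathcal K\subset\mathbb R_+^d$. Let $w$ be smooth and supported in $\mathcal K$, let $X>0$, and let $\beta$ be a function on $\mathfrak b/P\mathfrak b$. Write
$$\beta(\alpha)=\sum_{\xi\in P^{-1}\mathfrak l/\mathfrak l}\widehat\beta(\xi)\,e(\mathrm{Tr}\,\xi\alpha),\qquad B=\max_\xi|\widehat\beta(\xi)|,$$
and put
$$S(\pi)=\sum_{\alpha\in\mathfrak b}\frac{\lambda_\pi(\alpha\mathfrak b^{-1})}{N(\alpha\mathfrak b^{-1})^{1/2}}\,\beta(\alpha)\,w(\alpha/X).$$

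**Proposition 1.** *If $P^2\notin\mathfrak n$, then*
$$\sum_{\pi\in\Pi(\mathfrak n)}|S(\pi)|^2\ll_{\mathcal K}\|w\|_{C^k}^2\,(QP)^\varepsilon\Big(\frac Q{X^d}\sum_{\alpha\in\mathfrak b\cap X\mathcal K}|\beta(\alpha)|^2+B^2\big(X^d+P^{2d}\big)\Big),$$
*where $k$ depends only on $d$.*

*Proof.* Normalize $\|w\|_{C^k}=1$. Fix a smooth $h$ supported in $[1,2]^d$ with $\mathrm{vol}(\mathbb R^d/\mathfrak l)\int h(y)\mathrm{Nm}(y)^{-2}dy=1$. Put $w_t(u)=w(u)\mathrm{Nm}(ut)^{-1}e^{2\pi\mathrm{Tr}(ut)}$, and define $\Psi$ by
$$\overline{\Psi(z)}=X^{-d}h(Xy)\sum_{\alpha\in\mathfrak b}\beta(\alpha)\,w_{Xy}(\alpha/X)\,e(-\mathrm{Tr}\,\alpha x).$$
Then $S(\pi)=\int_{\mathfrak l\backslash\mathbb H^d}\varphi_{\pi,\mathfrak b}\overline\Psi\,d\mu$. This is the inner product of $\varphi_{\pi,\mathfrak b}$ with the Poincaré series
$$\mathcal P(z)=\sum_{\gamma\in\mathbf n(\mathfrak l)\backslash\Gamma_{\mathfrak b}}j(\gamma,z)^{-1}\Psi(\gamma z).$$
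Bessel's inequality and (1) give $\sum_\pi|S(\pi)|^2\ll Q^{1+\varepsilon}\|\mathcal P\|^2$. By unfolding,
$$\|\mathcal P\|^2\le\int_{\mathfrak l\backslash\mathbb H^d}|\Psi(z)|\sum_{\gamma\in\mathbf n(\mathfrak l)\backslash\Gamma_{\mathfrak b}}|\Psi(\gamma z)|\,d\mu .$$

• **The terms with $\gamma_3=0$.** These cosets are represented by $z\mapsto u^2z$ with $u\in\mathcal O^\times$. The support of $h$ forces $u^2\in[1/2,2]^d$, so only $O(1)$ of them contribute. By Cauchy–Schwarz and Parseval, their total is
$$\ll\int_{\mathfrak l\backslash\mathbb H^d}|\Psi|^2d\mu\ll X^{-d}\sum_{\alpha\in\mathfrak b\cap X\mathcal K}|\beta(\alpha)|^2.$$

• **The terms with $\gamma_3\ne0$.** Let $\rho(z)$ be the sum of the hyperbolic distances from the coordinates of $z$ to $i$, and take $A=2d+4$. Poisson summation gives
$$\Psi(z)\ll B\sum_{\xi\in P^{-1}\mathfrak l}e^{-A\rho(X(z-\xi))}.$$
Let $\xi,\xi'$ run over fixed representatives of $P^{-1}\mathfrak l/\mathfrak l$, and put
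$$g=\mathbf n(-\xi')\,\gamma\,\mathbf n(\xi)=\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix},\qquad g_X=\begin{pmatrix}g_1&Xg_2\\g_3/X&g_4\end{pmatrix}.$$
After unfolding both sums over $\mathfrak l$, the contribution is
$$\ll B^2\sum_{\xi,\xi'}\ \sum_{\gamma\in\Gamma_{\mathfrak b},\ \gamma_3\neq0}\int_{\mathbb H^d}e^{-A\rho(z)-A\rho(g_Xz)}d\mu\ \ll\ B^2\sum_{\xi,\xi',\gamma}\|g_X\|^{-A}.\tag{3}$$
Here $\|g_X\|$ is the largest sup norm of an entry. The last step uses the triangle inequality, the convergence of $\int e^{-2\rho}d\mu$, and $e^{\rho(g_Xi)}\gg\|g_X\|^2$.

We now count the triples $(\xi,\xi',\gamma)$ with $\|g_X\|\le R$, for $R\geq1$. Multiplying out the matrices shows that
$$g_1,g_4\in P^{-1}\mathcal O,\qquad g_2\in P^{-2}\mathfrak l,\qquad0\ne g_3\in\mathfrak{nl}^{-1}.$$
Given $g$, the congruence $g_3\xi\equiv g_4\pmod{\mathcal O}$ leaves at most $N(g_3\mathfrak l+P\mathcal O)$ choices of $\xi$. The pair $(g,\xi)$ determines $\xi'$ and $\gamma$, since $\mathbf n(x)\in\Gamma_{\mathfrak b}$ only for $x\in\mathfrak l$.

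By (A), and because the $p$-part of $\mathfrak n$ is bounded,
$$\sum_{0<\|g_3\|\le RX}N(g_3\mathfrak l+P\mathcal O)\ll\sum_{\mathfrak e\mid P}N\mathfrak e\,\frac{(RX)^d}{N(\mathfrak n\cap\mathfrak e)}\ll P^\varepsilon\frac{(RX)^d}Q .$$
Again by (A), there are $O(1+(RP^2/X)^d)$ choices of $g_2$. Finally,
$$(Pg_1)(Pg_4)=P^2+P^2g_2g_3\equiv P^2\pmod{\mathfrak n}.$$
This product is non-zero by hypothesis, so (B) leaves $O((RP)^\varepsilon)$ choices of $(g_1,g_4)$.

The number of triples is thus $\ll P^\varepsilon R^{2d+1}(X^d+P^{2d})/Q$. Summing over dyadic $R$, we bound (3) by $P^\varepsilon B^2(X^d+P^{2d})/Q$. The proposition follows. ∎

## 4. The second moment

We prove Theorem 3. It is trivial if $P$ or $Q$ is bounded, so we take both large. In particular $P^2\notin\mathfrak n$. Averaging (2) gives
$$\mathbb E_\chi L(\tfrac12,\pi\otimes\chi)=\sum_{\mathfrak m}\frac{\lambda_\pi(\mathfrak m)}{N\mathfrak m^{1/2}}\big(\beta_1(N\mathfrak m)+\kappa_\pi\beta_2(N\mathfrak m)\big)V\Big(\frac{N\mathfrak m}{\sqrt C}\Big),$$
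where
$$\beta_1(r)=\mathbb E_\chi\,\chi(r),\qquad\beta_2(r)=\mathbb E_\chi\,\chi(r_0)\tau(\chi)^2\bar\chi(r).$$
We have $\beta_1(1)=1$ and $|\beta_1|\le1$. By orthogonality, $\beta_1$ is supported on $\Delta(1+(P/p)\mathbb Z_p)$. Lemma 1 gives $\beta_2\ll P^{-1/2}$.

The group $2^{\mathbb Z}U$ is a cocompact lattice in $\mathbb R_+^d$. Choose a smooth $w_0\geq0$, with compact support $\mathcal K$, whose translates under this lattice sum to $1$. Write $\mathfrak m=\alpha\mathfrak b^{-1}$ and insert this partition of unity. The sums involving $\beta_1$ and $\beta_2$ split into sums $S(\pi)$ as in Section 3, indexed by $i\in\{1,2\}$, by $\mathfrak b$, and by $X\in2^{\mathbb Z}$ with $X\gg1$. Their data are
$$\beta(\alpha)=\beta_i\Big(\frac{\mathrm{Nm}\,\alpha}{N\mathfrak b}\Big),\qquad w(u)=w_0(u)\,V\Big(\frac{X^d\,\mathrm{Nm}\,u}{N\mathfrak b\,\sqrt C}\Big).$$
Note that $\|w\|_{C^k}\ll_A(1+X^d/\sqrt C)^{-A}$.

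• **The main term.** Consider the pieces with $i=1$ and $X^d\le P$. Together they contain the whole term $\mathfrak m=\mathcal O$, which equals $V(C^{-1/2})$. Their other terms have $1<N\mathfrak m\ll P$.

Only $O(1)$ integers $r$ with $1<r\ll P$ lie in the support of $\beta_1$. Each satisfies $r^{|\Delta|}\equiv1\pmod{P/p}$, so $r\gg P^{1/|\Delta|}$. The ideals of norm $r$ contribute $O(r^{-1/4+\varepsilon})$. These pieces therefore sum to $1+o(1)$ as $P\to\infty$, uniformly in $\pi$ and $\mathfrak n$.

• **The remaining pieces.** Each of them satisfies
$$X^{-d}\sum_{\alpha\in\mathfrak b\cap X\mathcal K}|\beta(\alpha)|^2\ll X^\varepsilon P^{-1}.$$
For $i=2$ this follows from the pointwise bound and (A). For $i=1$ and $X^d>P$, there are $O(X^d/P)$ possible norms. Each is the norm of $O(X^\varepsilon)$ ideals, and each ideal arises from $O(1)$ elements $\alpha\in X\mathcal K$.

Since $\mathfrak b$ is prime to $p$,
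$$\widehat\beta(\xi)=\int_{\mathcal O_p^\times}\beta_i\Big(\frac{\mathrm{Nm}\,x}{N\mathfrak b}\Big)e_p(-\mathrm{Tr}\,\xi x)\,dx .$$
This vanishes unless $u=P\xi$ lies in $\mathcal O_p^\times$. In that case, for $i=1$ and $i=2$ respectively, it equals
$$N\mathfrak f^{-1/2}\,\mathbb E_\chi\,\tau(\chi)\,\bar\chi\big(N\mathfrak b\,\mathrm{Nm}(-u)\big)\qquad\text{and}\qquad N\mathfrak f^{-1/2}\,\mathbb E_\chi\,\tau(\chi)\,\chi\big(r_0N\mathfrak b\,\mathrm{Nm}\,u\big).$$
Lemma 1 gives $B^2\ll P^{-d-1}$ in both cases.

Proposition 1 now bounds the second moment of each remaining piece by
$$(QPX)^\varepsilon\Big(\frac QP+P^{d-1}+\frac{X^d}{P^{d+1}}\Big)\Big(1+\frac{X^d}{\sqrt C}\Big)^{-A}.$$
We have $\sqrt C/P^{d+1}\ll Q^{1/2}/P$. Summing over $X$ by Minkowski's inequality, we obtain
$$\mathbb E_\chi L(\tfrac12,\pi\otimes\chi)=1+o(1)+\mathcal R(\pi),\qquad\sum_{\pi\in\Pi(\mathfrak n)}|\mathcal R(\pi)|^2\ll(QP)^\varepsilon\Big(\frac QP+P^{d-1}\Big).$$
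Chebyshev's inequality gives Theorem 3. ∎

## 5. Integral modular symbols

In this section and the next, $\pi$ and $\omega$ are as in Theorem 4. We identify $\mathbb C$ with $\overline{\mathbb Q}_p$ through $\iota$. Let $\Sigma=\{\mathfrak p_1,\dots,\mathfrak p_s\}$ be the set of non-ordinary primes above $p$. Choose uniformizers $\varpi_{\mathfrak p}$, with $\varpi_{\mathfrak p}=p$ for $\mathfrak p\in\Sigma$.

At an ordinary $\mathfrak p\mid p$, put $\alpha_{\mathfrak p}=a_{\mathfrak p}$ if $\mathfrak p\mid\mathfrak n$. Otherwise let $\alpha_{\mathfrak p}$ be the unit root of $Y^2-a_{\mathfrak p}Y+N\mathfrak p$.

Let $G=\mathrm{PGL}_2$, and let $K\subset G(\mathbb A_f)$ be the group $K_0$ of level $\mathfrak n'\prod_{\mathfrak p\mid p,\ \mathfrak p\notin\Sigma}\mathfrak p$. On functions on $G(\mathbb A_f)/K$, define
$$D_{\mathfrak p}\Phi(g)=\sum_{b\bmod\mathfrak p}\Phi\Big(g\begin{pmatrix}\varpi_{\mathfrak p}&b\\0&1\end{pmatrix}\Big)+\begin{cases}\Phi(g\,\mathbf a(\varpi_{\mathfrak p}^{-1}))-a_{\mathfrak p}\Phi(g),&\mathfrak p\in\Sigma,\\-\alpha_{\mathfrak p}\Phi(g),&\mathfrak p\notin\Sigma.\end{cases}$$
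Let $\varphi\in\pi^K$ be a non-zero holomorphic pure tensor of weight two that is killed by all the $D_{\mathfrak p}$. It is the new vector, stabilized at the ordinary primes. For a coefficient ring $R$ containing the $a_{\mathfrak p}$ and $\alpha_{\mathfrak p}^{\pm1}$, let $\mathcal M(R)$ be the module of $R$-valued functions on $G(\mathbb A_f)/K$ killed by all the $D_{\mathfrak p}$.

### 5.1. An integral eigenfunction

For $g\in G(\mathbb A_f)$, let $U_g$ be the finite index subgroup of those $u\in U$ with $\mathbf a(u)gK=gK$. The following construction uses the method of [Spi].

**Proposition 2.** *There are a finite extension $E/\mathbb Q_p$, a function $\Phi\in\mathcal M(\mathcal O_E)$ and a constant $\Omega\neq0$ such that, for all $g\in G(\mathbb A_f)$,*
$$\sum_{u\in U/U_g}\Phi(\mathbf a(u)g)=\Omega\int_{\mathbb R_+^d/U_g}\varphi(\mathbf a(y)g)\,d^\times y.\tag{4}$$

*Proof.* Let $G^+\subset G(F)$ be the subgroup with totally positive determinant. Let $\mathcal D$ be the group of divisors of degree zero on $\mathbb P^1(F)$.

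• **A cohomology class.** The Borel–Serre bordification of $\mathbb H^d$ is contractible. Its boundary components are contractible and are indexed by $\mathbb P^1(F)$ [BS]. The complex of smooth singular chains relative to the boundary thus has homology $\mathcal D$ in degree one, and no other homology.

The holomorphic forms $\varphi(\mathbf n(x)\mathbf a(y)g)\,\mathrm{Nm}(y)^{-1}dz_1\wedge\dots\wedge dz_d$, indexed by $g$, make up a $G^+$-equivariant family. By cuspidality they extend smoothly by zero to the boundary. Integration defines an equivariant relative $d$-cocycle with values in $\mathcal M(\mathbb C)$. We obtain a class
$$\eta\in\mathrm{Ext}^{d-1}_{G^+}(\mathcal D,\mathcal M(\mathbb C)).$$

• **Integrality.** We claim that $R\mapsto\mathrm{Ext}^i_{G^+}(\mathcal D,\mathcal M(R))$ commutes with flat extension of scalars.

First replace $\mathcal M(R)$ by the module of all functions on $G(\mathbb A_f)/K$. Shapiro's lemma gives a finite sum of groups $\mathrm{Ext}^i_H(\mathcal D,R)$ with $H$ arithmetic. Each $H$ has finitely many cusps, and both $H$ and its cusp stabilizers are of type $FP_\infty$ [BS]. Hence $\mathcal D$ has a resolution by finitely generated free $\mathbb Z[H]$-modules, and the claim holds in this case.

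Next, $D_{\mathfrak p}$ is surjective on the functions on $G(F_{\mathfrak p})/K_{\mathfrak p}$ with values in any $R$-module. To see this, root the Bruhat–Tits tree.

- For $\mathfrak p\in\Sigma$ the functions live on vertices. Working outwards, solve the equation at each vertex by choosing the value at one of its children.
- For $\mathfrak p\notin\Sigma$ they live on oriented edges, and the sum in $D_{\mathfrak p}$ runs over non-backtracking continuations. Treat the outward edges in the same way. Since $\alpha_{\mathfrak p}$ is a unit, the equation at an inward edge then determines the value on that edge, by induction on the distance to the root.

Imposing the equations $D_{\mathfrak p}\Phi=0$ one prime at a time therefore gives short exact sequences of $G^+$-modules. The five lemma proves the claim. It follows that a non-zero multiple of $\eta$ comes from a class with coefficients in $\mathcal M(\mathcal O_E)$, for some finite $E/\mathbb Q_p$.

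• **Restriction to the torus.** Restrict to $\mathbf a(U)$ and evaluate on the invariant divisor $(\infty)-(0)$. Poincaré duality for $U\simeq\mathbb Z^{d-1}$ identifies the target $H^{d-1}(U,\mathcal M(R))$ with the coinvariants $\mathcal M(R)_U$.

The closure of $i\mathbb R_+^d$ is a $U$-stable strip $\mathbb R^{d-1}\times[0,\infty]$ joining the boundary components at $0$ and $\infty$. Up to a non-zero constant, the image of $\eta$ is therefore the class of
$$g\longmapsto\int_{\mathcal F}\varphi(\mathbf a(y)g)\,d^\times y,$$
where $\mathcal F$ is a fundamental domain for $U$ in $\mathbb R_+^d$. Let $\Phi\in\mathcal M(\mathcal O_E)$ represent the image of the integral class. Sums over $U$-orbits depend only on the class in the coinvariants, so (4) follows. ∎

### 5.2. Twisted central values

Let $t$ run over finite ideles, trivial above $p$, that represent the narrow class group. Their idelic norms $|t|$ are rational numbers prime to $p$. For $x\in\mathcal O_p^\times$ and a tuple $m=(m_{\mathfrak p})_{\mathfrak p\mid p}$ of positive integers, put
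$$\Phi_t(x,m)=\Phi\Big(\mathbf a(t)\begin{pmatrix}\varpi^m&x\\0&1\end{pmatrix}\Big),$$
with the matrix placed at the primes above $p$. This depends only on $x$ modulo $\varpi^m$. Displaying only the variables at $\mathfrak p$, the equation $D_{\mathfrak p}\Phi=0$ says
$$\sum_{b\bmod\mathfrak p}\Phi_t(x+b\varpi^m,m+1)=\begin{cases}a_{\mathfrak p}\Phi_t(x,m)-\Phi_t(x,m-1),&\mathfrak p\in\Sigma,\ m\geq2,\\ \alpha_{\mathfrak p}\Phi_t(x,m),&\mathfrak p\notin\Sigma.\end{cases}\tag{5}$$

For $\chi\in\mathcal X(\omega,n)$, let $m$ be the tuple of exponents of $\mathfrak f$, and put
$$I(\chi)=\sum_t\ \sum_{x\in(\mathcal O/\mathfrak f)^\times}\chi(|t|\,\mathrm{Nm}\,x)\,\Phi_t(x,m).$$

**Lemma 2.** *$I(\chi)\neq0$ if and only if $L(1/2,\pi\otimes\chi)\ne0$.*

*Proof.* Let $\widetilde\chi$ be the idele class character attached to $\bar\chi\circ N$, so that $\widetilde\chi(tx)=\chi(|t|\,\mathrm{Nm}\,x)$. The $U$-orbits of pairs $(t,x)$ are the narrow ray classes modulo $\mathfrak f$. By (4), $I(\chi)$ is a non-zero multiple of
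$$\int_{F^\times\backslash\mathbb A^\times}\varphi\Big(\mathbf a(y)\begin{pmatrix}\varpi^m&1\\0&1\end{pmatrix}\Big)\widetilde\chi(y)\,d^\times y .$$
This is the Hecke integral at the centre [JL]. Away from $p$, its local factors are non-zero multiples of the local $L$-factors.

At $\mathfrak p\mid p$, the local factor is $\int\psi_{\mathfrak p}(y)W_{\mathfrak p}(\mathbf a(y\varpi^m))\widetilde\chi_{\mathfrak p}(y)\,d^\times y$, where $\psi_{\mathfrak p}$ is the standard additive character and $W_{\mathfrak p}$ is the Whittaker function of $\varphi$. Only generators $y$ of $(\mathfrak{fd})_{\mathfrak p}^{-1}$ contribute. The result is a non-zero Gauss sum times the first Whittaker coefficient, which is also non-zero.

Thus $I(\chi)$ is a non-zero multiple of $L(1/2,\pi\otimes\bar\chi)$, the complex conjugate of $L(1/2,\pi\otimes\chi)$. ∎

## 6. From finitely many conductors to all large conductors

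Fix a generator $\gamma_0$ of $\Gamma$. We identify $\Lambda=\mathcal O_E[[\Gamma]]$ with a ring of functions on the $p$-adic disc $|z-1|<1$, by sending $\gamma_0$ to $z$. Put
$$\sigma_n=z^{p^n}-1,\qquad\nu_n=\sigma_n/\sigma_{n-1},\qquad\Lambda_n=\Lambda/(\sigma_n).$$

### 6.1. Three-term sequences

For $a\in\mathcal O_E$, an *$a$-sequence* is a sequence $\theta_n\in\Lambda_n$, $n\geq0$, such that
$$\theta_{n+1}\equiv a\theta_n-\nu_n\theta_{n-1}\pmod{\sigma_n}\qquad(n\ge1).$$
A column $f=(f_1,f_0)^{\mathsf T}\in\Lambda^2$ generates one through the recursion $f_{n+1}=af_n-\nu_nf_{n-1}$. We have $f_n=\rho_nf$, where
$$C_j=\begin{pmatrix}a&-\nu_j\\1&0\end{pmatrix},\qquad\rho_0=(0,1),\qquad\rho_n=(1,0)\,C_{n-1}\cdots C_1\quad(n\geq1).$$
Lemma 3 and the construction of $M$ in Lemma 4 are essentially in [Spr]. We include the proofs.

**Lemma 3.** *Every $a$-sequence, finite or infinite, is generated by some $f\in\Lambda^2$.*

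*Proof.* By compactness it suffices to treat $\theta_0,\dots,\theta_N$. The case $N=1$ is clear. For the step from $N$ to $N+1$, subtract a generated sequence so that $\theta_0=\dots=\theta_N=0$. Then $\theta_{N+1}=\sigma_Nh$ for some $h\in\Lambda$.

Put $h_N=0$ and $h_{N-1}=-h$, and define $h_{j-1}=ah_j-\nu_{j+1}h_{j+1}$ for $j=N-1,\dots,1$. The elements $f_j=\sigma_jh_j$, for $j\le N$, satisfy the recursion. They give $f_{N+1}=\sigma_Nh$. ∎

**Lemma 4.** *Suppose that $a$ is not a unit. Put $A=\begin{pmatrix}a&-p\\1&0\end{pmatrix}$ and $v_n=A^{1-n}(1,0)^{\mathsf T}$. The limit $M=\lim_nA^{-n}C_n\cdots C_1$ is analytic on the open disc, with coefficients in $E$. It has the following properties.*

1. *If $\zeta$ has order $p^n>1$, then $M(\zeta)=v_n\,\rho_n(\zeta)$, and $M^{-1}v_n$ has no pole at $\zeta$.*
2. *For $c\in\mathbb Z_p^\times$ there is a matrix $J_c$ over $\Lambda$ with $M(z^c)=M(z)J_c(z)$.*

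*Proof.* Both roots of $Y^2-aY+p$ have valuation less than $1$, so $\|A^{-n}\|\ll p^{\delta n}$ for some $\delta<1$. On a closed subdisc, $\sigma_n$ and $\nu_n-p$ have absolute value $O(p^{-n})$. The successive differences $A^{-n}(C_n-A)C_{n-1}\cdots C_1$ therefore tend to zero, and the limit exists. Its determinant is $\prod_j(\nu_j/p)=\log z/(z-1)$.

For (1), we have $\nu_j(\zeta)=p$ for $j>n$ and $\nu_n(\zeta)=0$. This gives the formula for $M(\zeta)$. Also $\rho_n(\zeta)\ne0$, because $\nu_j(\zeta)\neq0$ for $j<n$. So $v_n$ lies in the image of $M(\zeta)$ and is killed by the adjugate of $M(\zeta)$. Since $\det M$ has a simple zero at $\zeta$, the vector $M^{-1}v_n$ has no pole there.

For (2), let $f$ generate $(\theta_n)$. The estimates above show that $Mf=\lim A^{-n}(\widetilde\theta_{n+1},\widetilde\theta_n)^{\mathsf T}$ for arbitrary lifts $\widetilde\theta_n\in\Lambda$. The substitution $z\mapsto z^c$ preserves the ideal $(\sigma_n)$ and the class of $\nu_n$ modulo $\sigma_n$. It thus sends $a$-sequences to $a$-sequences. By Lemma 3, $(Mf)(z^c)=M(z)f'(z)$ for some $f'\in\Lambda^2$. Apply this to the two basis vectors. ∎

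### 6.2. Bounded coordinates

A superscript $(i)$ refers to the choice $a=a_{\mathfrak p_i}$. Empty tensor products are equal to $1$.

**Proposition 3.** *There is $\mathbf f\in\Lambda^{2^s}$ such that, for every $\chi\in\mathcal X(\omega,n)$ and $\zeta=\chi(\gamma_0)$, the number $I(\chi)$ is a non-zero multiple of*
$$\big(\rho_n^{(1)}\otimes\dots\otimes\rho_n^{(s)}\big)(\zeta)\;\mathbf f(\zeta).$$

*Proof.* For $x=\delta\gamma\in\Delta\times\Gamma$, write $[x]=\omega(\delta)\gamma\in\Lambda$. Fix $n_1,\dots,n_s\ge0$, define $m_{\mathfrak p_i}$ by $p^{m_{\mathfrak p_i}}=qp^{n_i}$, and fix $x_i\in(\mathbb Z/qp^{n_i})^\times$.

As the variables at the ordinary primes vary, the numbers $\prod_{\mathfrak p\notin\Sigma}\alpha_{\mathfrak p}^{-m_{\mathfrak p}}\cdot\Phi_t(x,m)$ define, by (5), an $\mathcal O_E$-valued measure $\mu_{t,x_1,\dots,x_s}$ on $\prod_{\mathfrak p\mid p,\ \mathfrak p\notin\Sigma}\mathcal O_{\mathfrak p}^\times$. Put
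$$\theta_{n_1,\dots,n_s}=\sum_{t,x_1,\dots,x_s}\Big(\int\big[\,|t|\,\mathrm{Nm}\,x'\,\big]\,d\mu_{t,x_1,\dots,x_s}(x')\Big)\otimes[x_1]\otimes\dots\otimes[x_s].$$
This is an element of $\Lambda\otimes\Lambda_{n_1}\otimes\dots\otimes\Lambda_{n_s}$, with tensor products over $\mathcal O_E$. By (5), the family is an $a_{\mathfrak p_i}$-sequence in the index $n_i$. Evaluating $\theta_{n,\dots,n}$ at $\zeta$ in every variable gives $\prod_{\mathfrak p\notin\Sigma}\alpha_{\mathfrak p}^{-m_{\mathfrak p}}\cdot I(\chi)$.

Let $\mathcal S_i\subset\bigoplus_{n\le N}\Lambda_n$ be the module of $a_{\mathfrak p_i}$-sequences $\theta_0,\dots,\theta_N$. It is the kernel of a map between finite free $\mathcal O_E$-modules, so it is a direct summand. The family truncated to $n_i\le N$ therefore lies in $\Lambda\otimes\mathcal S_1\otimes\dots\otimes\mathcal S_s$. By Lemma 3 there is $\widetilde{\mathbf f}\in\mathcal O_E[[\Gamma^{s+1}]]^{2^s}$ with
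$$\theta_{n_1,\dots,n_s}\equiv\big(\rho^{(1)}_{n_1}(z_1)\otimes\dots\otimes\rho^{(s)}_{n_s}(z_s)\big)\,\widetilde{\mathbf f}(z_0,z_1,\dots,z_s)\qquad(n_i\le N).$$
By compactness, a single $\widetilde{\mathbf f}$ works for all $N$. Take $\mathbf f(z)=\widetilde{\mathbf f}(z,\dots,z)$. ∎

### 6.3. Proof of Theorem 4

Put $\mathbf M=\bigotimes M^{(i)}$, $\mathbf A=\bigotimes A^{(i)}$, $\mathbf v_n=\bigotimes v_n^{(i)}$ and $\mathbf L=\mathbf{Mf}$. Let $\chi\in\mathcal X(\omega,n)$ and $\zeta=\chi(\gamma_0)$. By Lemma 4(1), $\mathbf L(\zeta)$ is a multiple of the non-zero vector $\mathbf v_n$. By Lemma 2 and Proposition 3,
$$\mathbf L(\zeta)\neq0\iff L(1/2,\pi\otimes\chi)\ne0.\tag{6}$$

• **The values of $\mathbf L$.** Let $W\subset\mathbb C_p^{2^s}$ be the span of all values of $\mathbf L$ on the disc. By hypothesis, $W$ contains $\mathbf v_n$ for $2^s$ consecutive $n$. We have $\mathbf v_{n+1}=\mathbf A^{-1}\mathbf v_n$, and $\mathbf A$ is invertible of size $2^s$. By Cayley–Hamilton, $W$ contains $\mathbf v_n$ for every $n$.

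• **The translates of $\mathbf L$.** Let $\Gamma'\subset\mathbb Z_p^\times$ be the image of $\mathrm{Gal}(\overline E/E)$ under the cyclotomic character. It is an open subgroup. Let $\mathcal Q$ be the fraction field of the ring of analytic functions on the open disc over $\mathbb C_p$. We claim that the $\mathcal Q$-span of the vectors $\mathbf L(z^c)$, for $c\in\Gamma'$, contains $W$.

It suffices to show that an analytic row vector $u(z)$ annihilating all these vectors also annihilates $W$. Let $z_0$ be a point of the disc that is not a root of unity. The analytic function $z\mapsto u(z_0)\mathbf L(z)$ vanishes at the infinitely many points $z_0^c$. These lie in a closed subdisc, so the function is zero. Thus $u(z_0)$ annihilates $W$. As this holds for all such $z_0$, the claim follows.

• **Specialization.** By Lemma 4(2), $\mathbf L(z^c)=\mathbf M(z)\mathbf f_c(z)$ with $\mathbf f_c\in\Lambda^{2^s}$. Choose $c_1,\dots,c_r\in\Gamma'$ so that the $\mathbf f_{c_j}$ form a basis of the $\mathcal Q$-span of all the $\mathbf f_c$ with $c\in\Gamma'$. Some $r\times r$ minor $H\in\Lambda$ of the matrix $(\mathbf f_{c_1},\dots,\mathbf f_{c_r})$ is non-zero. By the Weierstrass preparation theorem, $H$ has finitely many zeros.

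Let $\zeta$ have order $p^n$, with $n\ge n_0$ and $H(\zeta)\neq0$. By the two previous steps,
$$\mathbf M^{-1}\mathbf v_n=\sum_{j=1}^ru_j\,\mathbf f_{c_j}\qquad\text{with }u_j\in\mathcal Q .$$
The left side has no pole at $\zeta$, by Lemma 4(1). By Cramer's rule, neither do the $u_j$. Multiplying by $\mathbf M$ and evaluating at $\zeta$ gives
$$0\neq\mathbf v_n=\sum_{j=1}^ru_j(\zeta)\,\mathbf L(\zeta^{c_j}).$$
Hence $\mathbf L(\zeta^{c_j})\ne0$ for some $j$. Now $\zeta^{c_j}$ is conjugate to $\zeta$ over $E$, and $\mathbf L$ has coefficients in $E$. So $\mathbf L(\zeta)\neq0$. In view of (6), this proves Theorem 4. ∎

## 7. Conclusion

### 7.1. Proof of Theorems 1 and 2

We may assume that $Q$ is large. Choose $n_1\ge n_0$ with $qp^{n_1}\asymp Q^{1/d}$. Apply Theorem 3 to every $\omega$ and every $n$ with $n_1\le n<n_1+2^d$. There are $O(1)$ such pairs, and for each of them
$$Q/P+P^{d-1}\ll Q^{1-1/d}.$$
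So, outside a set of $O(Q^{1-1/d+\varepsilon})$ forms, each of these sets $\mathcal X(\omega,n)$ contains a character with $L(1/2,\pi\otimes\chi)\neq0$.

Such a character is ramified at every prime above $p$. The interpolation formula at it has no Euler factor, so the corresponding value of the $p$-adic $L$-function is non-zero. This proves Theorem 2(1).

Since $s\le d$, Theorem 4 applies on every branch and gives Theorem 2(2). Under the hypothesis of Theorem 1, every $\pi\in\Pi(\mathfrak n)$ satisfies the ordinarity condition of Theorem 2(2). Theorem 1 follows. ∎

### 7.2. Two consequences

Assume the hypothesis of Theorem 1.

**Corollary 1.** *For all but $O(Q^{1-1/d+\varepsilon})$ of the $\pi\in\Pi(\mathfrak n)$, the order of vanishing at $s=1/2$ of the $L$-function of $\pi$ over $F(\mu_{p^n})$ is bounded as $n\to\infty$.*

*Proof.* This $L$-function is the product of the twists of $L(s,\pi)$ by the characters of $\mathrm{Gal}(F(\mu_{p^n})/F)$. Each of these comes from a Dirichlet character of $p$-power conductor, so (R) applies. ∎

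**Corollary 2.** *There is a constant $c=c(F,p,\varepsilon)$ such that every $\pi\in\Pi(\mathfrak n)$ whose Hecke field has degree greater than $cQ^{1-1/d+\varepsilon}$ satisfies* (R).

*Proof.* By the Galois equivariance of critical values [Hi, Theorem 8.1], property (R) is invariant under $\mathrm{Aut}(\mathbb C)$. If it fails for $\pi$, it fails on the whole Galois orbit of $\pi$ in $\Pi(\mathfrak n)$. The size of this orbit is the degree of the Hecke field, and Theorem 1 bounds it. ∎

## References

[BH] V. Blomer, G. Harcos, *Twisted $L$-functions over number fields and Hilbert's eleventh problem*, Geom. Funct. Anal. 20 (2010).

[BLZ] L. Berger, H. Li, H. J. Zhu, *Construction of some families of 2-dimensional crystalline representations*, Math. Ann. 329 (2004).

[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).

[D] M. Deo, *Signed $p$-adic $L$-functions of Bianchi modular forms*, arXiv:2401.15881.

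[FKM] É. Fouvry, E. Kowalski, Ph. Michel, *Algebraic twists of modular forms and Hecke orbits*, Geom. Funct. Anal. 25 (2015).

[FW] B. Feigon, D. Whitehouse, *Averages of central $L$-values of Hilbert modular forms with an application to subconvexity*, Duke Math. J. 149 (2009).

[Hi] H. Hida, *On the critical values of $L$-functions of GL(2) and GL(2)×GL(2)*, Duke Math. J. 74 (1994).

[HO] T. Hara, T. Ochiai, *The cyclotomic Iwasawa main conjecture for Hilbert cuspforms with complex multiplication*, arXiv:1507.07309.

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[JL] H. Jacquet, R. P. Langlands, *Automorphic Forms on GL(2)*, Lecture Notes in Math. 114, 1970.

[KS] H. Kim, F. Shahidi, *Cuspidality of symmetric powers with applications*, Duke Math. J. 112 (2002).

[Le] A. Lei, *Factorisation of two-variable $p$-adic $L$-functions*, Canad. Math. Bull. 57 (2014).

[LZ] D. Loeffler, S. L. Zerbes, *Iwasawa theory for quadratic Hilbert modular forms*, arXiv:2006.14491.

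[Po] R. Pollack, *On the $p$-adic $L$-function of a modular form at a supersingular prime*, Duke Math. J. 118 (2003).

[PR] B. Perrin-Riou, *Arithmétique des courbes elliptiques à réduction supersingulière en $p$*, Experiment. Math. 12 (2003).

[R1] D. Rohrlich, *On $L$-functions of elliptic curves and cyclotomic towers*, Invent. Math. 75 (1984).

[R2] D. Rohrlich, *Nonvanishing of $L$-functions for GL(2)*, Invent. Math. 97 (1989).

[Spi] M. Spieß, *On special zeros of $p$-adic $L$-functions of Hilbert modular forms*, Invent. Math. 196 (2014).

[Spr] F. Sprung, *On pairs of $p$-adic $L$-functions for weight-two modular forms*, Algebra Number Theory 11 (2017).

[T] D. Trotabas, *Non annulation des fonctions $L$ des formes modulaires de Hilbert en le point central*, arXiv:0809.5031.

[VO] J. Van Order, *Rankin–Selberg $L$-functions in cyclotomic towers, III*, arXiv:1410.4915.

[WYZ] Z. Wei, L. Yang, S. Zhao, *Relative trace formula and uniform non-vanishing of central $L$-values of Hilbert modular forms*, arXiv:2410.09593.

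[X] R. Xu, *Nonvanishing of special $L$-values of cusp forms on GL(2) with totally split prime power twists: without the class number hypothesis*, arXiv:2610.03976.

[Y] L. Yang, *Average of central $L$-values for GL(2)×GL(1), hybrid subconvexity, and simultaneous nonvanishing*, arXiv:2307.05571.
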